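# Sharp convergence rates for the density of the Euler scheme for path-dependent SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For uniformly elliptic path-dependent SDEs with coefficients of class $C^r$, $r>2$, He, Ren and Zhang proved that the Euler density converges in $C^\beta$ for $\beta<r-2$. Their rate, along $n=4^k$, is $n^{-\theta/2}$, where $\theta$ is the fractional part of $r$. We determine the exact worst-case order for all $r\ge1$ and $0\le\beta<r$. It is $n^{-\min(1,r-\beta)/2}$, with an extra factor $\log n$ precisely when $\beta=r-1$ is an integer. We also improve the weighted form of their theorem, and prove Gaussian upper bounds for Hölder path-dependent diffusion coefficients.

## 1. Setting and results

Let $\mathcal C=C([0,1];\mathbb R^d)$ and $\|x\|_u=\sup_{v\le u}|x_v|$. Other time horizons follow by scaling. The past enters through linear maps $\Lambda_u$ from $\mathcal C$ to a separable Banach space $\mathsf E$. Put $\underline u=\lfloor nu\rfloor/n$. The equation and its Euler scheme are
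$$dX_u=b(u,\Lambda_uX)\,du+\sigma(u,\Lambda_uX)\,dW_u,$$
$$d\bar X_u=b(\underline u,\Lambda_{\underline u}\bar X)\,du+\sigma(\underline u,\Lambda_{\underline u}\bar X)\,dW_u,\qquad X_0=\bar X_0=x_0 .$$

For an integer $k\ge0$ and $0<\theta\le1$, $C^{k+\theta}$ denotes the bounded functions with $k$ bounded Fréchet derivatives, the last being $\theta$-Hölder. Thus $C^1$ means bounded and Lipschitz. The $C^0$ norm is the supremum norm.

Fix $r\ge1$ and put $r_\sigma=r$, $r_b=\max(1,r-1)$. For $f\in\{b,\sigma\}$ we assume:

**(H1)** The maps $f$ and $u\mapsto\Lambda_ux$ are Borel, $\|f(u,\cdot)\|_{C^{r_f}}\le L$, $\sigma\sigma^*\ge L^{-1}I$, and $|\Lambda_ux|\le L\|x\|_u$.

**(H2)** On every ball $B_R\subset\mathsf E$ centred at $0$,
$$\|f(u,\cdot)-f(v,\cdot)\|_{C^{r_f-1}(B_R)}\le L(1+R)|u-v|^{1/2}.$$

**(H3)** For $v<u$ there is a probability measure $\mu_{v,u}$ on $[0,1]$ such that, for all $x$,
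$$|\Lambda_ux-\Lambda_vx|\le L\sqrt{u-v}\,\|x\|_1+L\int\operatorname{osc}\big(x;[a,a+u-v]\cap[0,1]\big)\,\mu_{v,u}(da).$$

These assumptions allow Markov coefficients, finitely many discrete or distributed delays and, for $r=1$, the running maximum. The choice $\mathsf E=\mathcal C$, $\Lambda_ux=x_{\cdot\wedge u}$ covers all equations satisfying assumptions (A.II) and (A.IV) of [9].

Fix $t\in(0,1]$, and let $p,\bar p$ be the densities of $X_t,\bar X_t$. For a Wiener functional $G$, let $p_G,\bar p_G$ be the densities of $\mathbb E[G;X_t\in dy]$ and $\mathbb E[G;\bar X_t\in dy]$. With $\mathcal L$ the Ornstein–Uhlenbeck operator, put $\mathbb D^q_\alpha=(1-\mathcal L)^{-\alpha/2}L^q$, with norm $\|\cdot\|_{\alpha,q}$.

### Previous results

He, Ren and Zhang [9, Theorem 5.10] take $r>2$ with fractional part $\theta\in(0,1)$. For $G\in\mathbb D^q_\alpha$ and $n=4^k$ they prove
$$\|\bar p_G-p_G\|_{C^\beta}=O(n^{-\theta/2})\quad\text{if }0<\beta<\min(\alpha,r-1)-1-d/q. \tag{1}$$
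I know of no later improvement under their hypotheses. The closest results are the following.

* With additional smoothness, the comparison estimates of [2, 9] give the rate $n^{-1/2}$. For smooth nondegenerate functionals, [4] bounds density errors by a Wasserstein distance to the power $1-\epsilon$. These methods need at least two Malliavin derivatives.
* Zhang [14] recently obtained $C^\beta$ densities, $\beta<r-1$, for nondegenerate Wiener functionals with $r>1$ Malliavin derivatives.
* For rough path-dependent diffusion coefficients, [3, 12] give existence or Besov regularity of densities, and [8] gives Euler rates in the Lévy–Prokhorov metric. Romito [12] notes that his method reaches Hölder regularity only in dimension one. Gaussian bounds are known when only the drift is path-dependent [13].
* For Markov coefficients that are Lipschitz in space and $\frac12$-Hölder in time, Konakov and Menozzi [10] obtain $n^{-1/2+C\log\log\log n/\log\log n}$ in a Gaussian-weighted supremum norm.
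* For certain smooth delay equations the rate is $1/n$ [5]. Theorem 2 shows that this does not extend to the class considered here.

### New results

For $0\le\beta<r$ and $n\ge2$ define
$$e_n(r,\beta)=\begin{cases}n^{-1/2}\log n&\text{if }\beta=r-1\in\mathbb Z,\\ n^{-\min(1,\,r-\beta)/2}&\text{otherwise.}\end{cases}$$

**Theorem 1.** Under (H1)–(H3), $p$ and $\bar p$ are bounded in the Hölder–Zygmund space $B^r_{\infty,\infty}$, uniformly in $n$. For all $0\le\beta<r$ and $n\ge2$,
$$\|\bar p-p\|_{C^\beta}\le C\,e_n(r,\beta).$$
The constant depends only on $r,\beta,L,t,x_0$ and the dimensions.

**Theorem 2 (optimality).** For all $r\ge1$ and $0\le\beta<r$ there are $L,c,n_0>0$ with the following property. For each $n\ge n_0$, some scalar Markov equation satisfying (H1)–(H3) with constant $L$ has $\|\bar p-p\|_{C^\beta}\ge c\,e_n(r,\beta)$ at $t=1$.

The equation in Theorem 2 depends on $n$, so optimality is in the worst-case sense over the class.

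**Theorem 3 (weights).** Assume (H1)–(H3), $1<q<\infty$ and $0\le\beta<\nu<\min(\alpha,r)-d/q$. For $G,G'\in\mathbb D^q_\alpha$, the functions $p_G,\bar p_{G'}$ belong to $C^\beta$, and
$$\|\bar p_{G'}-p_G\|_{C^\beta}\le C\,n^{-\min(1,\,\nu-\beta)/2}\|G\|_{\alpha,q}+C\|G'-G\|_{\alpha,q}.$$

In the whole range of (1), this gives the rate $n^{-1/2}$ for every $n$.

**Theorem 4.** Let $b,\sigma$ be progressively measurable functionals on $[0,1]\times\mathcal C$, bounded by $L$, with $\sigma\sigma^*\ge L^{-1}I$. Suppose that $|\sigma(u,x)-\sigma(u,x')|\le L\|x-x'\|_u^\theta$ for some $\theta\in(0,1]$. For every weak solution of $dX_u=b(u,X)du+\sigma(u,X)dW_u$ and all $s<t$, the law of $X_t$ given $\mathcal F_s$ has a density bounded by
$$C(t-s)^{-d/2}\exp\Big(-\frac{|y-X_s|^2}{C(t-s)}\Big).$$
If $\theta<1$, the density of $X_t$ belongs to $C^\theta$.

**Method.** Freezing the coefficients on a short final interval is due to Fournier–Printems [7] and Debussche–Romito [6]. Romito [12] suggests higher-order approximants, and conditional Malliavin calculus around a Gaussian is used in [1]. Here we approximate $X$ and $\bar X$ *jointly* by conditional Wiener polynomials, and sum over dyadic final intervals. Integration by parts is applied only to polynomials, so it uses no derivatives of the coefficients. Standard facts on Wiener chaos are in [11].

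**Notation.** We put $\delta=n^{-1/2}$ and $\psi_\rho=\rho^{-d}\psi(\cdot/\rho)$. The centred Gaussian density with covariance $A$ is $g_A$, and $g_v=g_{vI}$. We set
$$w_\ell(x)=\ell^{-d}(1+|x|/\ell)^{-d-1}.$$
From now on, "$\xi=O(a)$ under $\mathbb Q$" means $\|\xi\|_{L^k(\mathbb Q)}\le C_ka$ for every finite $k$. Implied constants are independent of $n$, of the point $y$, and of all auxiliary times and scales. All paths are stopped at $t$.

## 2. Proof of Theorem 4

Put $\varepsilon_j=2^{-j}(t-s)$, $t_j=t-\varepsilon_j$, $\sigma_j(u)=\sigma(u,X_{\cdot\wedge t_j})$ and
$$\xi_j=X_{t_j}+\int_{t_j}^t\sigma_j\,dW .$$
Then $\xi_j\to X_t$ in $L^2$. Given $\mathcal F_{t_j}$, the variable $\xi_j$ is Gaussian with mean $X_{t_j}$ and covariance $A_j\asymp\varepsilon_jI$. Let $h_j$ be its density given $\mathcal F_s$.

Given $\mathcal F_{t_{j+1}}$, both $\xi_j$ and $\xi_{j+1}$ are Gaussian. Their means and covariances are
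$$m=X_{t_j}+\int_{t_j}^{t_{j+1}}\sigma_j\,dW,\quad m'=X_{t_{j+1}},\quad A=\int_{t_{j+1}}^t\sigma_j\sigma_j^*du,\quad A'=\int_{t_{j+1}}^t\sigma_{j+1}\sigma_{j+1}^*du .$$
Set
$$\zeta=\frac{|m-m'|}{\sqrt{\varepsilon_j}}+\frac{|A-A'|}{\varepsilon_j},\qquad S=\max(|m-X_{t_j}|,|m'-X_{t_j}|).$$
The Hölder condition and the Burkholder–Davis–Gundy (BDG) inequality give $\mathbb E[\zeta^2|\mathcal F_{t_j}]\lesssim\varepsilon_j^\theta$. Since the coefficients are bounded, $\mathbb E[e^{2aS^2/\varepsilon_j}|\mathcal F_{t_j}]\lesssim1$ for small $a>0$.

Interpolate linearly between $(m,A)$ and $(m',A')$, and use $|z-z'|^2\ge|z|^2/2-|z'|^2$. For $i=0,1$ and small $a$ this gives
$$|\nabla^ig_A(y-m)-\nabla^ig_{A'}(y-m')|\lesssim\zeta\,\varepsilon_j^{-(d+i)/2}e^{-a|y-X_{t_j}|^2/(2\varepsilon_j)}e^{aS^2/\varepsilon_j}.$$
Apply Cauchy–Schwarz conditionally on $\mathcal F_{t_j}$. For a large constant $c$,
$$|\nabla^i(h_{j+1}-h_j)(y)|\lesssim\varepsilon_j^{(\theta-i)/2}\,\mathbb E[g_{c\varepsilon_j}(y-X_{t_j})|\mathcal F_s]\lesssim\varepsilon_j^{(\theta-i)/2}(h_j*g_{c\varepsilon_j})(y). \tag{2}$$
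The last step uses $g_{c\varepsilon_j}\lesssim g_{A_j}*g_{c\varepsilon_j}$.

Start from $h_0\lesssim g_{c\varepsilon_0}(\cdot-X_s)$ and iterate (2) with $i=0$:
$$h_J\lesssim\sum_{I\subset\{0,\dots,J-1\}}\Big(\prod_{j\in I}C\varepsilon_j^{\theta/2}\Big)\,g_{c(\varepsilon_0+\sum_{j\in I}\varepsilon_j)}(\cdot-X_s)\lesssim g_{3c\varepsilon_0}(\cdot-X_s).$$
Indeed, all the variances lie in $[c\varepsilon_0,3c\varepsilon_0]$, and $\prod_j(1+C\varepsilon_j^{\theta/2})\lesssim1$. Letting $J\to\infty$ proves the Gaussian bound.

For $s=0$, (2) now gives $\|\nabla^i(h_{j+1}-h_j)\|_\infty\lesssim\varepsilon_j^{(\theta-i)/2}$. If $\theta<1$, then
$$\sum_j\min\big(\varepsilon_j^{\theta/2},\,|y-y'|\varepsilon_j^{(\theta-1)/2}\big)\lesssim|y-y'|^\theta,$$
so the limit belongs to $C^\theta$. ∎

Under (H1), Theorem 4 applies with $\theta=1$. The kernel $w_\ell$ is comparable to the Poisson kernel, so $w_\ell*w_{\ell'}\lesssim w_{\ell+\ell'}$. Hence, for $u\le v$,
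$$\mathbb E[w_\ell(X_v-y)|\mathcal F_u]\lesssim w_{\sqrt{\ell^2+v-u}}(X_u-y). \tag{3}$$
We also use the elementary bound
$$w_\ell(x+z)\le w_\ell(x)(1+|z|/\ell)^{d+1}. \tag{4}$$

The scheme $\bar X$ itself solves an equation satisfying (H1) with the same constant. So **every estimate proved for $X$ from (H1) alone also holds for $\bar X$, uniformly in $n$.**

## 3. The strong error near a prescribed endpoint

Consider the following property of a probability measure:
$$\|X\|_t=O(1),\qquad\|X-\bar X\|_t=O(\delta),\qquad(\Lambda_u-\Lambda_{\underline u})X=O(\delta)\quad(u\le t). \tag{D}$$
By (H1) and (H2), for $f\in\{b,\sigma\}$,
$$|f(u,\Lambda_uX)-f(\underline u,\Lambda_{\underline u}\bar X)|\lesssim\delta(1+\|X\|_u)+|(\Lambda_u-\Lambda_{\underline u})X|+\|X-\bar X\|_u. \tag{5}$$
The measure $\mathbb P$ satisfies (D). The first and third bounds follow from BDG and (H3), and the second then follows from (5) and Gronwall's lemma.

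For $t/2\le s<t$ and $\ell=\sqrt{t-s}$, let $\mathbb Q_{s,y}$ be the probability measure proportional to
$$\big(1+w_\ell(X_s-y)\big)\,\mathbb P .$$
By (3), its normalizing constant lies in $[1,C]$.

**Lemma 5.** If $\ell\ge\delta$, then $\mathbb Q_{s,y}$ satisfies (D), uniformly in $s$ and $y$.

*Proof.* Let $M_u=\mathbb E[w_\ell(X_s-y)|\mathcal F_u]$. We have $\mathbb EM_u\lesssim1$ and $M_u\lesssim(t-u)^{-d/2}$; the latter follows from (3) for $u\le s$ and is trivial for $s<u<t$. So the norm of $M_u$ in the dual of $L^{2d}$ is at most $C(t-u)^{-1/4}$.

Fix an integer $k\ge1$, and let $A_u$ be $\|X\|_u^k$ or $(\|X-\bar X\|_u/\delta)^k$. By BDG and (5), $A_v-A_u=O(\sqrt{v-u})$ under $\mathbb P$. With $t_i=t(1-2^{-i})$,
$$\mathbb E[A_tM_t]=A_0\,\mathbb EM_t+\sum_{i\ge0}\mathbb E[(A_{t_{i+1}}-A_{t_i})M_{t_{i+1}}]\lesssim1+\sum_i2^{-i/2}2^{i/4}\lesssim1 .$$
This proves the first two bounds.

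For the third, by (H3) and Minkowski's inequality, it suffices to show that $\omega=\operatorname{osc}(X;[u,v])$ is $O(\delta)$ when $v-u\le\delta^2$. Split the interval at $s$. If $u\ge s$, apply BDG conditionally on $\mathcal F_s$. If $v\le s$, then $t-v\ge\delta^2$, and (3) and (4) give
$$\mathbb E[\omega^kM_v]\lesssim\mathbb E\big[\omega^k(1+\omega/\delta)^{d+1}w_{\sqrt{t-v}}(X_u-y)\big]\lesssim\delta^k\,\mathbb E\,w_{\sqrt{t-v}}(X_u-y)\lesssim\delta^k .$$
The last step uses $t-v+u\ge t/2$. ∎

## 4. Joint polynomial approximation

Write $W=\kappa W'+\lambda B$, where $W'$ and $B$ are independent Brownian motions generating the filtration, $0<\lambda\le1$ and $\kappa=\sqrt{1-\lambda^2}$. Theorem 1 needs only $\lambda=1$; in that case $W'$ is omitted. Fix $s<t$ and put
$$\varepsilon=t-s,\qquad\ell=\lambda\sqrt\varepsilon,\qquad\mathcal G=\sigma(W',\,B|_{[0,s]}).$$

Let $\mathcal P_m(s)$ consist of the random variables with all moments finite which, conditionally on $\mathcal G$, lie in the sum of the Wiener chaoses of order at most $m$ of $(B_u-B_s)_{u\ge s}$. For vectors this is understood coordinatewise. Degrees add under multiplication, and $\mathcal P_m(s)\subset\mathcal P_m(s')$ for $s\le s'$.

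Let $Z=X$ on $[0,s]$, and after time $s$ let
$$dZ_u=\kappa\,b(u,z_u)\,du+\kappa\,\sigma(u,z_u)\,dW'_u,\qquad z_u=\Lambda_uZ .$$
The path $Z$ is $\mathcal G$-measurable. For $\lambda=1$ it is $X_{\cdot\wedge s}$. Conditionally on $\mathcal G$, the vector
$$N=\lambda\int_s^t\sigma(u,z_u)\,dB_u$$
lies in the first chaos and has covariance $\asymp\ell^2I$.

**Lemma 6.** There are $Y,\bar Y\in\mathcal P_m(s)$, with $m$ depending only on $r$, for which the following holds under every $\mathbb Q\sim\mathbb P$ with bounded $\mathcal F_s$-measurable density.

(a) Under (H1),
$$X_t-Z_t-N=O(\ell\sqrt\varepsilon),\qquad X_t-Y=O(\ell\varepsilon^{r/2}).$$

(b) If also (H2) and (H3) hold, $\delta\le\ell$, and $\mathbb Q$ satisfies (D), then
$$(X_t-Y)-(\bar X_t-\bar Y)=O(\delta\varepsilon^{r/2}).$$
In particular $\bar X_t-\bar Y=O(\ell\varepsilon^{r/2})$ and $Y-\bar Y=O(\delta)$. Moreover, for $c\in[0,1]$,
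$$(1-c)X_t+c\bar X_t=Z_t+c(\bar X_s-X_s)+N+O(\ell\sqrt\varepsilon). \tag{6}$$

*Proof.* **Construction.** For $f\in\{b,\sigma\}$ let $k=\lceil r_f\rceil-1$. Let $P_f(u,\cdot)$ be the Taylor polynomial of degree $k$ of $f(u,\cdot)$ at $z_u$. Let $T_f(u,\cdot)$ be the Taylor polynomial of degree $k-1$ of $f(u,\cdot)-f(\underline u,\cdot)$ at the same point, with $T_f=0$ if $k=0$. Put $\bar P_f=P_f-T_f$.

Set $Y^0=Z$ and $\bar Y^0=Z+(\bar X-X)_{\cdot\wedge s}$. Let $Y^{i+1}=X$ and $\bar Y^{i+1}=\bar X$ on $[0,s]$, and after time $s$ let
$$dY^{i+1}_u=P_b(u,\Lambda_uY^i)\,du+P_\sigma(u,\Lambda_uY^i)\,dW_u,$$
$$d\bar Y^{i+1}_u=\bar P_b(u,\Lambda_{\underline u}\bar Y^i)\,du+\bar P_\sigma(u,\Lambda_{\underline u}\bar Y^i)\,dW_u .$$
Take $Y=Y^{\lceil r\rceil}_t$ and $\bar Y=\bar Y^{\lceil r\rceil}_t$.

By induction, the suprema of the iterates have all moments and their values are conditional polynomials. To see the latter, suppose that $Y^i_v\in\mathcal P_m(s)$ for all $v$. Replacing $Y^i$ by a piecewise linear interpolant turns $P_f(u,\Lambda_uY^i)$ into an ordinary polynomial in finitely many $Y^i_v$, with $\mathcal G$-measurable coefficients. Passing to the $L^2$ limit gives $P_f(u,\Lambda_uY^i)\in\mathcal P_{km}(s)$. Integration in $du$ preserves the degree. Integration in $dW$ raises it by at most one, as one sees by replacing the integrand by its average over the preceding interval of a fine partition. The same argument applies to $\bar Y^i$.

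**Size of Itô processes.** After time $s$, $W'$ and $B$ remain Brownian motions under $\mathbb Q$. Say that an Itô process $V$ vanishing on $[0,s]$ has *size* $a$ if its drift is $O(a/\varepsilon)$ and its diffusion coefficient is $O(a/\sqrt\varepsilon)$, uniformly in time. Then BDG and (H3) give, respectively,
$$\|V\|_t=O(a),\qquad(\Lambda_u-\Lambda_{\underline u})V=O(a\delta/\sqrt\varepsilon). \tag{7}$$

Put $V^i=X-Y^i$, $\bar V^i=\bar X-\bar Y^i$ and $a_i=\varepsilon^{\min(i,r)/2}$. We prove by induction that
$$V^i\text{ has size }\ell a_i,\qquad\text{and in case (b), }\ V^i-\bar V^i\text{ has size }\delta a_i. \tag{8}$$

**The case $i=0$.** With arguments abbreviated,
$$dV^0=(\sigma(X)-\sigma(Z))\,dW+\lambda\sigma(Z)\,dB+\big(b(X)-b(Z)+(1-\kappa)b(Z)\big)du .$$
Since $1-\kappa\le\lambda^2$, Gronwall's lemma gives $\|V^0\|_t=O(\ell)$. It follows that $V^0$ has size $\ell$ and that $V^0_t-N=O(\ell\sqrt\varepsilon)$.

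In case (b), the process $V^0-\bar V^0=(X-\bar X)-(X-\bar X)_{\cdot\wedge s}$ has size $\delta\sqrt\varepsilon$, by (5) and (D). This also proves (6).

**Induction step.** Fix $u$ and $f$, and drop them from the notation. Put $R=f(u,\cdot)-P$, $\bar R=f(\underline u,\cdot)-\bar P$ and
$$x=\Lambda_uX,\quad x'=\Lambda_uY^i,\quad\bar x=\Lambda_{\underline u}\bar X,\quad\bar x'=\Lambda_{\underline u}\bar Y^i .$$
We have $x-z=O(\ell)$ and $x-x'=O(\ell a_i)$. So the $f$-integrand of $V^{i+1}$ is
$$R(x)+P(x)-P(x')=O\big(\ell\,(\ell^{r_f-1}+a_i)\big). \tag{9}$$

In case (b), (D) gives $z=O(1)$ and $x-\bar x=O(\delta)$. By (7) and $\ell\le\sqrt\varepsilon$,
$$(x-x')-(\bar x-\bar x')=(\Lambda_u-\Lambda_{\underline u})V^i+\Lambda_{\underline u}(V^i-\bar V^i)=O(\delta a_i).$$
Hence $x'-\bar x'=O(\delta)$, and all four points are within $O(\ell)$ of $z$. Taylor's formula with (H1) and (H2) gives
$$|R(x)-R(\bar x)|\lesssim(|x-z|+|\bar x-z|)^{r_f-1}|x-\bar x|,$$
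$$|R(\bar x)-\bar R(\bar x)|\lesssim\delta\,(1+|z|+|\bar x|)\,|\bar x-z|^{r_f-1}.$$

Next write $P(x)-P(x')=A(x-x')$ and $\bar P(\bar x)-\bar P(\bar x')=\bar A(\bar x-\bar x')$, where $A,\bar A$ are the derivatives averaged along the two segments. The Taylor coefficients of $P$ are bounded and those of $P-\bar P$ are $O(\delta)$. So $\bar A=O(1)$ and $A-\bar A=O(\delta)$. The $f$-integrand of $V^{i+1}-\bar V^{i+1}$ is therefore
$$R(x)-\bar R(\bar x)+A(x-x')-\bar A(\bar x-\bar x')=O\big(\delta\,(\ell^{r_f-1}+a_i)\big). \tag{10}$$

Finally,
$$\sqrt\varepsilon\,(\ell^{r-1}+a_i)\le2a_{i+1},\qquad\varepsilon\,(\ell^{r_b-1}+a_i)\le2a_{i+1}.$$
So (9) and (10) give (8) for $i+1$. Taking $i=\lceil r\rceil$ in (8) proves the lemma. ∎

## 5. Nearly Gaussian polynomials

Let $\mathcal S_0$ be the set of Schwartz functions whose Fourier transform vanishes near $0$. It is stable under differentiation.

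**Lemma 7.** On a Wiener space let $\xi=a+N+R$, where $a\in\mathbb R^d$ and $N$ is in the first chaos with covariance $\asymp\ell^2I$. Suppose that $R$ and a scalar $\Pi$ lie in the sum of the chaoses of order at most $m$. For $\psi\in\mathcal S_0$, $0<\rho\le\ell$ and $M\ge1$,
$$|\mathbb E[\psi_\rho(\xi)\Pi]|\le C_{\psi,m,M}\|\Pi\|_2\Big((\rho/\ell)^Mw_\ell(a)+\rho^{-d}(\|R\|_2/\ell)^M\Big).$$

*Proof.* By scaling, take $\ell=1$. The bound is trivial if $\|R\|_2>1$, so assume $\|R\|_2\le1$. On a finite sum of chaoses, all Malliavin–Sobolev norms are equivalent to the $L^2$ norm.

Let $\Gamma$ be the Malliavin matrix of $\xi$ and let $\mathsf d=\det\Gamma$. Then $\mathsf d-\det\operatorname{Cov}N=O(\|R\|_2)$, and $\det\operatorname{Cov}N\ge c>0$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ below $c/4$ and to $1$ above $c/2$. Markov's inequality gives $\|1-\chi(\mathsf d)\|_2\lesssim\|R\|_2^M$. So the part of the expectation containing $1-\chi(\mathsf d)$ is bounded by the second term.

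For the other part, use the integration by parts formula
$$\mathbb E[\partial_iF(\xi)\,\Pi\chi(\mathsf d)]=\mathbb E\Big[F(\xi)\,D^*\Big(\Pi\,\frac{\chi(\mathsf d)}{\mathsf d}\sum_j(\operatorname{adj}\Gamma)_{ij}D\xi_j\Big)\Big].$$
The new weight is a finite sum of terms $\tilde\Pi\,\tilde\chi(\mathsf d)$. Here $\tilde\Pi$ has bounded degree and $\|\tilde\Pi\|_2\lesssim\|\Pi\|_2$, while $\tilde\chi\in C_b^\infty$ vanishes below $c/4$. The formula can therefore be iterated.

Write $\psi=\Delta^K\Psi$ with $\Psi$ Schwartz and $2K\ge M+d$. After $2K$ steps,
$$\mathbb E[\psi_\rho(\xi)\Pi\chi(\mathsf d)]=\rho^{2K}\,\mathbb E[\Psi_\rho(\xi)\Theta],\qquad\|\Theta\|_2\lesssim\|\Pi\|_2 .$$
Since $|\Psi_\rho(\xi)|\lesssim\rho^{-d}w_1(a)(1+|N+R|)^{d+1}$, this is bounded by the first term. ∎

## 6. Proof of Theorem 1

Fix $\psi\in\mathcal S_0$ and put $F=\psi_\rho(\cdot-y)$. A derivative of $F$ of order $k$ has the form $\rho^{-k}\phi_\rho(\cdot-y)$ with $\phi\in\mathcal S_0$.

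Given four points $A_0,A_1,\bar A_0,\bar A_1$, let
$$\xi(\tau,\tau')=\tau'\big(A_0+\tau(A_1-A_0)\big)+(1-\tau')\big(\bar A_0+\tau(\bar A_1-\bar A_0)\big).$$
Then
$$F(A_1)-F(A_0)-F(\bar A_1)+F(\bar A_0)=\iint_{[0,1]^2}\Big(\nabla F(\xi)\cdot\partial_\tau\partial_{\tau'}\xi+\nabla^2F(\xi)[\partial_\tau\xi,\partial_{\tau'}\xi]\Big)d\tau\,d\tau' . \tag{11}$$

**Proposition 8.** Let $0<\rho\le1$. Under (H1), $|\mathbb EF(X_t)|\lesssim\rho^r$. Under (H1)–(H3), if $\rho\ge\delta$, then
$$|\mathbb EF(X_t)-\mathbb EF(\bar X_t)|\lesssim\delta\rho^{r-1}.$$

*Proof.* For $\rho\ge t/4$ the first claim is trivial and the second follows from (D). Let $\rho<t/4$. For the first claim, omit all barred variables below.

Put $\ell_j=2^j\rho$ and $s_j=t-\ell_j^2$ for $0\le j\le J$, where $J$ is the largest integer with $\ell_J\le\sqrt\rho$. Thus $2^{-J}\asymp\sqrt\rho$. Let $Y_j,\bar Y_j,N_j$ be given by Section 4 with $\lambda=1$ and $s=s_j$. Set $Y_{-1}=X_t$, $\bar Y_{-1}=\bar X_t$ and $\mathbb Q_j=\mathbb Q_{s_j,y}$.

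The density of $\mathbb Q_j$ is $\mathcal F_{s_j}$-measurable and $s_j<s_{j-1}$. So Lemma 6 applies under $\mathbb Q_j$ at both levels $j$ and $j-1$, with (D) supplied by Lemma 5. Writing $D_j=Y_{j-1}-Y_j$ and $\bar D_j=\bar Y_{j-1}-\bar Y_j$, we obtain under $\mathbb Q_j$
$$D_j,\ \bar D_j=O(\ell_j^{r+1}),\qquad D_j-\bar D_j=O(\delta\ell_j^r),\qquad Y_j-\bar Y_j=O(\delta). \tag{12}$$

Let $\xi$ be a deterministic convex combination of $Y_{j-1},Y_j,\bar Y_{j-1},\bar Y_j$, and let $\Pi$ be a polynomial of degree at most two in these variables. We claim that, for every $\phi\in\mathcal S_0$ and every $M$,
$$|\mathbb E[\phi_\rho(\xi-y)\Pi]|\lesssim2^{-jM}\|\Pi\|_{L^2(\mathbb Q_j)}. \tag{13}$$

For $j=0$, we have $\xi-X_{s_0}=O(\rho)$ under $\mathbb Q_0$. By (4),
$$|\phi_\rho(\xi-y)|\lesssim w_\rho(X_{s_0}-y)\,(1+|\xi-X_{s_0}|/\rho)^{d+1}.$$
Cauchy–Schwarz under $\mathbb Q_0$ gives (13).

Let $j\ge1$, and let $c$ be the total weight of the barred variables in $\xi$. By Lemma 6 and $r\ge1$,
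$$\xi=a+N_{j-1}+R,\qquad a=(1-c)X_{s_{j-1}}+c\bar X_{s_{j-1}},$$
where $R=O(\ell_j^2)$ and $a-X_{s_j}=O(\ell_j)$ under $\mathbb Q_j$. Both $R$ and $\Pi$ lie in $\mathcal P_{m'}(s_{j-1})$, with $m'$ depending only on $r$.

Apply Lemma 7 conditionally on $\mathcal F_{s_{j-1}}$, with exponent $M+2d$. Writing $\|\cdot\|_*$ for the conditional $L^2$ norm, we bound the left side of (13) by a constant times
$$2^{-jM}\,\mathbb E\big[\|\Pi\|_*\,w_{\ell_j}(a-y)\big]+\rho^{-d}\,\mathbb E\big[\|\Pi\|_*(\|R\|_*/\ell_j)^{M+2d}\big].$$
Note that $\mathbb E_{\mathbb Q_j}\|\Pi\|_*^2=\mathbb E_{\mathbb Q_j}\Pi^2$. By (4) and Cauchy–Schwarz under $\mathbb Q_j$, the first expectation is at most $C\|\Pi\|_{L^2(\mathbb Q_j)}$. Since $\mathbb P\le C\mathbb Q_j$ and $\ell_j\le\sqrt\rho$, the second term is at most $C\rho^{M/2}\|\Pi\|_{L^2(\mathbb Q_j)}$. As $\sqrt\rho\le2^{-j}$, (13) follows.

Take $M=2r+2$. The mean value formula, (12) and (13) give
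$$|\mathbb E[F(Y_{j-1})-F(Y_j)]|\lesssim2^{-jM}\rho^{-1}\ell_j^{r+1}\le2^{-j}\rho^r .$$
Likewise, (11) gives
$$|\mathbb E[F(Y_{j-1})-F(Y_j)-F(\bar Y_{j-1})+F(\bar Y_j)]|\lesssim2^{-jM}\Big(\frac{\delta\ell_j^r}{\rho}+\frac{\delta\ell_j^{r+1}}{\rho^2}\Big)\lesssim2^{-j}\delta\rho^{r-1}.$$
At the last level, (13) gives $|\mathbb EF(Y_J)|\lesssim\rho^{r+1}$ and $|\mathbb E[F(Y_J)-F(\bar Y_J)]|\lesssim\delta\rho^r$. Summing over $j$ proves both claims. ∎

*Proof of Theorem 1.* Take an even Schwartz function $\varphi$ whose Fourier transform is compactly supported and equals $1$ near $0$. Put $\psi=\varphi-\varphi_2\in\mathcal S_0$. Every tempered distribution $h$ has the Littlewood–Paley expansion
$$h=h*\varphi+\sum_{\rho\in\{1/2,\,1/4,\dots\}}h*\psi_\rho,$$
and Bernstein's inequality gives $\|h*\psi_\rho\|_{C^\beta}\lesssim\rho^{-\beta}\|h*\psi_\rho\|_\infty$.

The first part of Proposition 8, applied to $X$ and to $\bar X$, is the asserted $B^r_{\infty,\infty}$ bound. Together with the second part it gives
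$$\|(p-\bar p)*\psi_\rho\|_\infty\lesssim\rho^r\min(1,\delta/\rho). \tag{14}$$
By (D), $\|(p-\bar p)*\varphi\|_{C^\beta}\lesssim\delta$. Summing over dyadic $\rho<1$,
$$\|p-\bar p\|_{C^\beta}\lesssim\delta+\delta\sum_{\rho\ge\delta}\rho^{r-1-\beta}+\sum_{\rho<\delta}\rho^{r-\beta}.$$
This is at most $Ce_n(r,\beta)$ unless $\beta=r-1\notin\mathbb Z$. In that case $C^\beta=B^{r-1}_{\infty,\infty}$, and (14) gives the bound $C\delta$ directly. ∎

## 7. Proof of Theorem 3

Fix $\nu'$ with $\nu<\nu'<\min(\alpha,r)-d/q$, and suppose $\|G\|_{\alpha,q}=1$. With $F$ as above, we show that
$$|\mathbb E[GF(X_t)]|\lesssim\rho^{\nu'},\qquad|\mathbb E[G(F(X_t)-F(\bar X_t))]|\lesssim\rho^{\nu'}\delta/\rho\quad\text{if }\rho\ge\delta. \tag{15}$$
The first bound will use only (H1). By Hölder's inequality and (D), we need only treat small $\rho$.

Choose $a<\min(\alpha,r)$ and $0<\gamma<\min(1/2,\,1-1/q)$ so that $a-d/q-2(d+r)\gamma\ge\nu'$.

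**Reduction.** Write $G=(1-\mathcal L)^{-\alpha/2}G_0$ with $\|G_0\|_q=1$. By Mehler's formula, for every bounded functional $\Phi$,
$$\mathbb E[G\,\Phi(W)]=\frac1{\Gamma(\alpha/2)}\int_0^\infty\tau^{\alpha/2-1}e^{-\tau}\,\mathbb E[H\,\Phi(\kappa W'+\lambda B)]\,d\tau,$$
where $H=G_0(W')$, $\kappa=e^{-\tau}$ and $\lambda=\sqrt{1-e^{-2\tau}}$. Since $a<\alpha$, the integral $\int_0^\infty\tau^{\alpha/2-1}e^{-\tau}\lambda^{-a}d\tau$ is finite. So it suffices to prove (15) in the setting of Section 4, with $H$ in place of $G$ and with $\rho^{\nu'}$ replaced by
$$K\rho^{-2r\gamma}(\rho/\lambda)^a,\qquad K=\rho^{-d/q-2d\gamma}. \tag{16}$$

**A bound without cancellation.** Put $\ell=\rho^{1-\gamma}$. Suppose that $\phi$ is Schwartz and that $\xi-X_t=O(\ell)$ and $\Pi=O(A)$ under $\mathbb P$. Then
$$\mathbb E|H\,\phi_\rho(\xi-y)\,\Pi|\lesssim KA. \tag{17}$$
Indeed, by (4),
$$|\phi_\rho(\xi-y)|\lesssim\rho^{-d\gamma}w_\ell(X_t-y)(1+|\xi-X_t|/\ell)^{d+1}.$$
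Define $k$ by $1/k=1-1/q-\gamma$. Since $X_t$ has a bounded density, $\|w_\ell(X_t-y)\|_k\lesssim\ell^{-d/q-d\gamma}$. Hölder's inequality with exponents $q$, $k$, $1/\gamma$ gives (17).

**The case $\lambda<\rho^{1-2\gamma}$.** By (17) and the mean value formula, the two expectations are at most $CK$ and $CK\delta/\rho$. This suffices because $\rho^{-2r\gamma}(\rho/\lambda)^a\ge1$.

**The case $\lambda\ge\rho^{1-2\gamma}$.** Apply Lemma 6 under $\mathbb P$ with $\sqrt\varepsilon=\ell/\lambda\le\rho^\gamma$; for small $\rho$ we have $\varepsilon\le t$. The mean value formula, (11) and (17) give
$$|\mathbb E[H(F(X_t)-F(Y))]|\lesssim K\,\frac\ell\rho\,\varepsilon^{r/2},$$
$$|\mathbb E[H(F(X_t)-F(Y)-F(\bar X_t)+F(\bar Y))]|\lesssim\frac\delta\rho\,K\,\frac\ell\rho\,\varepsilon^{r/2}.$$
These are of the required size, because
$$(\ell/\rho)\,\varepsilon^{r/2}\le\rho^{-\gamma}(\ell/\lambda)^a\le\rho^{-2r\gamma}(\rho/\lambda)^a.$$

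By Lemma 6, every convex combination of $Y$ and $\bar Y$ is the sum of a $\mathcal G$-measurable vector, of $N$, and of a conditional polynomial that is $O(\ell\rho^\gamma)$. The weight $H$ is $\mathcal G$-measurable. Lemma 7, applied conditionally on $\mathcal G$, and Hölder's inequality give
$$|\mathbb E[HF(Y)]|\lesssim\rho^{\gamma M-d},\qquad|\mathbb E[H(F(Y)-F(\bar Y))]|\lesssim(\delta/\rho)\,\rho^{\gamma M-d}.$$
For $\gamma M\ge d+r$, the quantity $\rho^{\gamma M-d}$ is bounded by (16). This proves (15).

**Summation.** Let $\omega=\min(1,\nu-\beta)$. By (15), the dyadic pieces of $p_G$ and $\bar p_G$ are at most $C\rho^{\nu'}$, and those of $p_G-\bar p_G$ are at most $C\rho^{\nu'}(\delta/\rho)^\omega$. The low-frequency part is handled by Hölder's inequality and (D). Since $\nu'>\beta+\omega$, summing as in Section 6 gives
$$\|p_G\|_{C^\beta}+\|\bar p_G\|_{C^\beta}\lesssim\|G\|_{\alpha,q},\qquad\|p_G-\bar p_G\|_{C^\beta}\lesssim\delta^\omega\|G\|_{\alpha,q}.$$
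Finally, $\bar p_{G'}-p_G=\bar p_{G'-G}+(\bar p_G-p_G)$. ∎

## 8. Proof of Theorem 2

Take $d=1$, $x_0=0$, $b=0$ and $\Lambda_ux=x_u$. We construct $\sigma$ equal to $1$ at all grid times, so that $\bar X=W$ and $\bar p=g_1$. Conditions (H1) and (H2) hold with a constant independent of large $n$ once
$$\|\sigma(u,\cdot)\|_{C^r}\lesssim1,\qquad\|\sigma(u,\cdot)-1\|_{C^{r-1}}+\delta^2\|\partial_u\sigma(u,\cdot)\|_{C^{r-1}}\lesssim\delta, \tag{18}$$
because $\delta\min(1,|u-v|/\delta^2)\le|u-v|^{1/2}$.

**The bound $\delta$.** Take $\sigma(u)^2=1+\delta\sin^2(\pi nu)$. Then (18) holds and $X_1$ is Gaussian with variance $1+\delta/2$. Hence $|p(0)-\bar p(0)|\ge c\delta$.

**The other two bounds.** We prescribe the density and recover $\sigma$ from the Fokker–Planck equation, as in Dupire's formula. If $\beta>r-1$, set $J=0$. If $\beta=r-1\in\mathbb Z$, let $J$ be the largest integer with $2^J\delta\le1/2$. Put $\ell_j=2^j\delta$ and $\mathcal H=\partial_u-\frac12\partial_x^2$.

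Take the polynomial solution of the heat equation that equals $x^{\lceil r\rceil+1}$ at $u=0$. Multiply it by a cutoff in $C_c^\infty((-1,1)^2)$ equal to $1$ near the origin, and call the result $U$. With $S(\tau)=\sin(2\pi\tau)/(2\pi)$, define
$$\Phi_0(u,x)=\delta\sum_{j=0}^J\ell_j^{r+1}\,U\Big(\frac{u-1}{\ell_j^2},\frac x{\ell_j}\Big),\qquad f=\mathcal H\Phi_0,\qquad\Phi=\Phi_0-\delta^2S(nu)f,$$
$$v=\partial_x^2\Phi,\qquad m=\mathcal H\Phi=(1-S'(nu))f-\delta^2S(nu)\,\mathcal Hf .$$
These functions are supported in $\{u\ge3/4,\ |x|\le1/2\}$, and $m$ vanishes at grid times.

The function $\mathcal HU$ is compactly supported and vanishes near the origin. So the supports of the summands of $f$ have bounded overlap. The derivative $\partial_u^a\partial_x^k$ of the $j$-th summand is bounded by $C\delta\ell_j^{r-1-2a-k}$. Hence, for any fixed product $T$ of the operators $\delta^2\partial_u$ and $\delta^2\partial_x^2$, including the identity,
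$$\|Tf(u,\cdot)\|_{C^{r-1}}\lesssim\delta,\qquad\|Tf(u,\cdot)\|_{C^r}\lesssim1 .$$
For integer $r$ this follows from bounded overlap, and for $J=0$ it follows from scaling. Also, the $j$-th summand of $T\partial_x^2\Phi_0$ has $C^r$ norm at most $C\delta/\ell_j=C2^{-j}$. Therefore, uniformly in $u$,
$$\|m\|_{C^r}\lesssim1,\qquad\|m\|_{C^{r-1}}+\delta^2\|\partial_um\|_{C^{r-1}}\lesssim\delta,$$
$$\|v\|_\infty\lesssim\delta(J+1),\qquad\|v\|_{C^r}+\delta^2\|\partial_uv\|_{C^r}\lesssim1 .$$

For large $n$, the function $h(u,x)=g_u(x)+v(u,x)$ is at least $g_u(x)/2$. It is thus bounded below on a fixed neighbourhood of the support of $m$. Define
$$\sigma^2=1+2m/h .$$
The preceding bounds and the product and chain rules give (18), and $\sigma=1$ at grid times. Moreover,
$$\partial_uh=\tfrac12\partial_x^2g_u+\partial_x^2\big(m+\tfrac12v\big)=\tfrac12\partial_x^2(\sigma^2h).$$
The coefficient $\sigma$ is smooth with bounded derivatives and equals $1$ for $u\le3/4$. Testing against solutions of the backward equation shows that $h(u,\cdot)$ is the density of $X_u$. Since $S(n)=0$,
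$$(p-\bar p)(x)=\delta\sum_{j=0}^J\ell_j^{r-1}\,(\partial_x^2U)(0,x/\ell_j).$$

If $\beta>r-1$, this is $\delta^r(\partial_x^2U)(0,x/\delta)$, whose $C^\beta$ norm is at least $c\delta^{r-\beta}$. If $\beta=r-1\in\mathbb Z$, its derivative of order $\beta$ at $0$ equals $(r+1)!\,(J+1)\,\delta\ge c\,\delta\log n$. ∎

In each example, $\sigma$ agrees with the constant coefficient $1$ at all grid times. So no method that uses the coefficients only at those times has a better worst-case order than the Euler scheme.
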